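\documentclass[11pt,letterpaper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{claim*}{Claim}
\newcommand{\wmax}{w_{\max}}

\title{Equitable Coloring of Weighted Graphs\\ with $\Delta+1$ Colors within $O(\wmax)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A proper coloring of a graph is \emph{equitable} if any two color classes differ in size by at most one. The Hajnal--Szemer\'edi theorem from 1970 provides such a coloring with $k$ colors whenever $k$ exceeds the maximum degree $\Delta$.

We extend this theorem, up to a constant factor in the error, to graphs with arbitrary nonnegative vertex weights. For every $k\geq\Delta+1$ there is a proper $k$-coloring in which the weight of each class is within $190\,\wmax$ of the average, where $\wmax$ is the largest weight of a vertex. The number of colors and the order of the error are both best possible. The main new tool is an exchange that moves vertices around a cycle of color classes and makes all of these classes heavier.
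\end{abstract}

\section{Introduction}

A graph of maximum degree $\Delta$ can be colored greedily with $k$ colors for any $k\geq\Delta+1$. Erd\H{o}s conjectured that one can in addition make all classes equally large, up to one vertex. This was proved by Hajnal and Szemer\'edi~\cite{HS70}, and their theorem has become a standard tool of extremal combinatorics. Kierstead and Kostochka~\cite{KK08} later found a short proof, and a fast algorithm is given in~\cite{KKMS10}.

In many situations the vertices do not all count the same. They may be jobs that have to be distributed over $k$ machines, or goods that have to be divided among $k$ agents, with an edge between any two that cannot go together. Each vertex $v$ then has a weight $w(v)\geq0$, and one would like a partition into independent sets $V_1,\ldots,V_k$ with
\begin{equation}\label{eq:goal}
\Big|w(V_c)-\frac{w(V)}{k}\Big|\leq C\cdot\wmax\qquad\forall c\in[k].
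\end{equation}
Does~\eqref{eq:goal} hold with an absolute constant $C$ as soon as $k\geq\Delta+1$? Cliques show that fewer colors do not suffice, and a single vertex shows that an error of order $\wmax$ cannot be avoided.

With more colors the question is easy. Sort the vertices by weight, cut the list into blocks of $k$ vertices, and ask for a proper coloring that uses each color once in every block. Then the differences between two classes telescope to at most $\wmax$. By Haxell's bound on the strong chromatic number~\cite{Hax04}, such a coloring exists for $k\geq3\Delta-1$. However, this approach cannot get below $2\Delta$ colors, as one sees by putting the two sides of $K_{\Delta,\Delta}$ into separate blocks.

Barman and Viswanathan~\cite{BV26} study a multiplicative version. They compare each class, after deleting its heaviest vertex, with the lightest class. They achieve a ratio of $2$ for all $k\geq\Delta+1$, and a ratio of $1+\varepsilon$ once $k$ exceeds $\Delta$ by a factor of order $\varepsilon^{-2}\log\frac1\varepsilon$. For $k=\Delta+1$, this still allows an error proportional to $w(V)/k$. We are not aware of an earlier bound for $k=\Delta+1$ that is independent of the number of vertices, even with $C$ depending on $\Delta$.

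The proof of Kierstead and Kostochka repairs a small class by passing vertices along a path of classes. Every class in the interior of the path gives one vertex and receives one, so its size does not change. With weights this breaks down. A class may give away more than it receives, and repairing one light class can create another. We get around this with the following operation.
\begin{quote}
\emph{Rotation:} Arrange some light classes in a cycle and let each of them hand a bounded amount of weight to the next. Use the room that this creates to insert at most two outside vertices per class. These vertices are chosen to pay for the mismatch between what a class gives and what it receives.
\end{quote}

\section{Outline of the technique}

Scale the weights so that $\wmax\leq1$ and let $\mu:=w(V)/k$. We first make all classes weigh at least $\mu-O(1)$, which is the harder part. Afterwards we reduce the heavy classes while keeping this lower bound.

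\subsection*{Closed sets of colors}

We begin by moving single vertices from heavy classes towards light ones. When this gets stuck, the colors are split into two sets $A$ and $B$. All classes in $A$ are fairly light, and every vertex colored in $B$ has a neighbor in every class of $A$. Hence the vertices colored in $B$ induce a graph of maximum degree less than $|B|$, which we can recolor by induction on the number of colors. This splitting is taken from~\cite{KK08}.

The induction does not increase the error, because the classes in $B$ are on average heavier than $\mu$. We can even take vertices of total weight $2|A|$ away from $B$ before we recolor it. It remains to use such vertices to improve the classes in $A$.

\subsection*{The three exchanges}

How this is done depends on the size of $A$.
\begin{itemize}
\item If $|A|\geq k/2$, then some vertex colored in $A$ can be swapped for a heavier independent set of its neighbors. This is a weighted form of the solo neighbor argument in~\cite{KK08}.
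\item If $|A|\leq k/3$, then a rotation makes some classes in $A$ heavier and none lighter.
\item In between, we can increase the total weight of $A$, but one class of our choice may lose up to one unit.
\end{itemize}
The third exchange is only safe if some class in $A$ can afford the loss. For this reason we prove a stronger statement by induction: all classes lie above a certain floor, and few of them lie close to it. We raise the floor one unit at a time.

\subsection*{Contribution}

We answer the question above in the affirmative.

\begin{theorem}\label{thm:main}
Let $G=(V,E)$ be a graph of maximum degree $\Delta$ with weights $w:V\to\mathbb R_{\geq0}$, and let $k\geq\Delta+1$. Then $V$ can be partitioned into $k$ independent sets $V_1,\ldots,V_k$, some of which may be empty, such that
\[
\Big|w(V_c)-\frac{w(V)}{k}\Big|\leq190\,\wmax\qquad\forall c\in[k].
\]
\end{theorem}

In particular, if every job is in conflict with fewer than $k$ others, then the conflicts increase the optimal makespan on $k$ identical machines by at most a constant number of longest jobs. We also obtain a guarantee that does not involve $\wmax$. Compared with~\cite{BV26}, it reaches the ratio $1+\varepsilon$ with the least possible number of colors, but deletes $O(1/\varepsilon)$ vertices instead of one.

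\begin{corollary}\label{cor:mult}
In the setting of Theorem~\ref{thm:main}, for every $\varepsilon\in(0,1]$ there are a partition into independent sets $V_1,\ldots,V_k$ and subsets $R_c\subseteq V_c$ with $|R_c|\leq760/\varepsilon$ such that $w(V_c\setminus R_c)\leq(1+\varepsilon)\,w(V_{c'})$ for all $c,c'\in[k]$.
\end{corollary}

Both are existence results. Our proof does not give a polynomial time algorithm.

\section{Related work}

Scheduling with a conflict graph was studied by Bodlaender, Jansen and Woeginger~\cite{BJW94}, and fair division with a conflict graph by Hummel and Hetland~\cite{HH22}. Yoneda and Yoneda~\cite{YY26} consider a relaxation in which some of the conflicts may be violated.

The step from counting to weighing has recently been taken for matroids. Akrami, Liu, Raj and V\'egh proved that if the ground set splits into $k$ bases, then this can be done so that a given subset is spread evenly. B\'erczi, Liu, Reis and Tarnawski~\cite{BLRT26} extended their result to arbitrary nonnegative weights, with a difference of at most $\wmax$ between any two bases. Theorem~\ref{thm:main} is a counterpart for independent sets in graphs. Here the difference cannot always be brought down to $\wmax$; see Section~\ref{sec:remarks}.

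Apart from~\cite{KK08}, we use two well known devices. One is the random order proof of the Caro--Wei bound~\cite{Caro79,Wei81}. The other is a lexicographic measure of progress for alternating structures, as in Haxell's theorem on hypergraph matchings~\cite{Hax95}. All arguments are given in full.

\section{Preliminaries}

Throughout, $G$ has maximum degree at most $k-1$. A \emph{coloring} is a partition $\chi=(V_1,\ldots,V_k)$ of $V$ into possibly empty independent sets. Every vertex has fewer than $k$ neighbors, so any $k$ disjoint independent sets can be enlarged greedily to a coloring. In particular, vertices of weight zero can be colored last. After scaling we may therefore assume that
\[
0<w(v)\leq1\qquad\forall v\in V.
\]

A vertex $v$ is \emph{free} for a color $c$ if $v\notin V_c$ and $v$ has no neighbor in $V_c$. A set $B\subseteq[k]$ is \emph{closed} if no vertex with a color in $B$ is free for a color outside of $B$. Such a vertex has a neighbor in each of the $k-|B|$ other classes, which gives the following.

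\begin{observation}\label{obs:closed}
If $B\neq\emptyset$ is closed, then the vertices with a color in $B$ induce a graph of maximum degree at most $|B|-1$.
\end{observation}

\subsection*{Notation}

We write $\mu:=w(V)/k$, $W_c:=w(V_c)$ and $V_A:=\bigcup_{a\in A}V_a$. The classes and weights of a second coloring $\chi'$ are called $V'_c$ and $W'_c$. The set of vertices that have a neighbor in $S$ is $N(S)$, and $x_+:=\max\{x,0\}$.

Fix a coloring and a set $A\subseteq[k]$. A \emph{replacement} for $A$ is a family $(V'_a)_{a\in A}$ of disjoint independent sets such that the vertices of $\bigcup_{a\in A}V'_a$ that lie outside of $V_A$ have total weight at most $2|A|$.

Sometimes we are also given \emph{pins}, that is, sets $P_a\subseteq V_a$ with $|P_a|\leq1$ for $a\in A$. A family $(V'_a)_{a\in A}$ is \emph{improving} if every $a\in A$ satisfies
\[
V'_a=V_a\qquad\text{or}\qquad w(V'_a)>W_a\ \text{ and }\ P_a\subseteq V'_a,
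\]
and the second alternative occurs at least once. Since all weights are positive, an improving family stays improving when vertices are added to its sets.

\section{Operations on colorings}

We describe four operations. The first produces closed sets, and the other three bring weight into the remaining classes.

\subsection{Shifting}

Let $\lambda\in\mathbb R$. A \emph{$\lambda$-shift} takes a vertex from a class of weight at least $\lambda+1$ and moves it to a class of weight less than $\lambda+1$ for which it is free.

\begin{lemma}[Shifting Lemma]\label{lem:shift}
Let $\mathcal F$ be a nonempty family of colorings such that a $\lambda$-shift applied to a member of $\mathcal F$ always gives a member of $\mathcal F$. Then there are a coloring $\chi\in\mathcal F$, a partition $[k]=A\,\dot\cup\,B$ and pins $(P_a)_{a\in A}$ such that:
\begin{enumerate}[a)]
\item $W_a<\lambda+1$ for all $a\in A$, and $W_c\geq\lambda$ for all $c\in B$.
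\item $B$ is closed.
\item There is no $\chi'\in\mathcal F$ for which $(V'_a)_{a\in A}$ is improving and $W'_c\geq\lambda$ for all $c\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a color $c$ \emph{light} if $W_c<\lambda$. A \emph{chain} for a coloring is a possibly empty sequence $c_1,\ldots,c_r$ of distinct colors in which every $c_i$ is light or has a \emph{witness}. A witness is a vertex of $V_{c_i}$ that is free for some $c_j$ with $j<i$. The \emph{signature} of the chain is the vector $(W_{c_1},\ldots,W_{c_r},-1,\ldots,-1)\in\mathbb R^k$.

Among the colorings in $\mathcal F$ with the fewest light colors, choose a coloring $\chi$ and a chain with lexicographically largest signature. Let $A:=\{c_1,\ldots,c_r\}$ and $B:=[k]\setminus A$. Let $P_{c_i}$ be empty if $c_i$ is light, and let it consist of one witness otherwise. The chain cannot be extended, since that would increase the signature. Hence $B$ contains no light color and is closed.

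Next, we observe that there is no pair of a coloring $\chi'\in\mathcal F$ and an index $j\leq r$ such that
\begin{equation}\label{eq:forbidden}
\begin{gathered}
\text{every light color of $\chi'$ is light in $\chi$,}\\
V'_{c_i}=V_{c_i}\ \text{ for all } i<j,\qquad W'_{c_j}>W_{c_j},\qquad P_{c_j}\subseteq V'_{c_j}.
\end{gathered}
\end{equation}
Indeed, by the choice of $\chi$, both colorings would have the same light colors. The pinned witnesses of $c_1,\ldots,c_j$ keep their colors, and the classes for which they are free have not changed. So $c_1,\ldots,c_j$ would be a chain for $\chi'$ with a larger signature.

A coloring $\chi'$ as in c) satisfies~\eqref{eq:forbidden} for the first index $j$ with $V'_{c_j}\neq V_{c_j}$. This proves c).

Finally, suppose that $W_{c_i}\geq\lambda+1$ for some $i$, and take the least such $i$. Then $c_i$ has a witness, which is free for some $c_j$ with $j<i$. Moving it to $c_j$ is a $\lambda$-shift, and $c_i$ does not become light. The resulting coloring satisfies~\eqref{eq:forbidden}, a contradiction. This completes the proof of a).
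\end{proof}

\subsection{Exchanging stars}

The next operation applies when the closed set is small.

\begin{lemma}[Star Lemma]\label{lem:star}
Let $B\neq\emptyset$ be closed, and let $A\subseteq[k]\setminus B$ satisfy $|A|\geq|B|$ and $w(V_A)/|A|<w(V_B)/|B|$. Then there are a color $a\in A$, a vertex $u\in V_a$ and an independent set $J\subseteq V_B$ such that $u$ is the only neighbor in $V_a$ of each vertex of $J$, and
\[
w(u)<w(J)\leq w(u)+1.
\]
\end{lemma}

\begin{proof}
Let $b:=|B|$. For $v\in V_B$, let $d(v)\leq b-1$ be its degree in $G[V_B]$, and let $s(v)$ be the number of classes in $A$ that contain exactly one neighbor of $v$. The vertex $v$ has at most $k-1-d(v)$ neighbors outside of $V_B$, and at least one in each of the $k-b$ classes outside of $B$. So at most $b-1-d(v)$ of those classes contain more than one neighbor. Using $|A|\geq b\geq d(v)+1$, we get
\[
s(v)\geq(|A|-b)+d(v)+1\geq\frac{|A|}{b}\,(d(v)+1).
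\]

Order $V_B$ uniformly at random, and let $I$ consist of the vertices that come before all of their neighbors in $V_B$. Then $I$ is independent and contains $v$ with probability $1/(d(v)+1)$. Hence some outcome satisfies
\[
\sum_{v\in I}s(v)w(v)\geq\frac{|A|}{b}\,w(V_B)>w(V_A).
\]
For $u\in V_A$, let $J_u$ be the set of those $v\in I$ whose only neighbor in the class of $u$ is $u$. The left hand side equals $\sum_{u\in V_A}w(J_u)$, so $w(J_u)>w(u)$ for some $u$. Let $J$ be an inclusion-wise minimal subset of $J_u$ with $w(J)>w(u)$.
\end{proof}

\subsection{Inserting a vertex}

In the middle range we put a new vertex into a prescribed class. Some of the neighbors that it displaces can move on to other classes in $A$.

\begin{lemma}[Insertion Lemma]\label{lem:insert}
Let $|A|\leq k/2$, $X:=V\setminus V_A$ and $b:=k-|A|$. Let $a\in A$ satisfy $w(X)>b\,W_a$. Then there is a replacement for $A$ with $V'_c\supseteq V_c$ for all $c\in A\setminus\{a\}$ such that the loss $\delta:=W_a-w(V'_a)$ satisfies
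\[
\delta<1\qquad\text{and}\qquad 2\delta<\sum_{c\in A\setminus\{a\}}\big(w(V'_c)-W_c\big).
\]
\end{lemma}

\begin{proof}
Call $u\in V_a$ \emph{movable} if it is free for some color in $A$. A vertex of $V_a$ that is not movable has neighbors in the $|A|-1$ other classes of $A$, and so it has at most $b$ neighbors in $X$. A movable vertex has at most $k-1<2b$ neighbors in $X$.

For $v\in X$, let $n(v)$ be the weight of its neighbors in $V_a$, and let $m(v)\leq n(v)$ be the weight of the movable ones among them. Double counting gives
\[
\sum_{v\in X}\Big(n(v)-\frac{m(v)}2\Big)\leq b\,W_a<w(X).
\]
So some $v\in X$ has $n(v)-w(v)<m(v)/2$. This implies $n(v)<2w(v)$, and hence $n(v)-w(v)<1$.

Let $V'_a:=(V_a\setminus N(v))\cup\{v\}$, and move each movable neighbor of $v$ to a class in $A$ for which it is free. The moved vertices all come from $V_a$, so they are pairwise nonadjacent. Then $\delta=n(v)-w(v)$, and the other classes gain $m(v)$ in total.
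\end{proof}

\subsection{Rotating}

We come to the central operation. Unlike an insertion, it makes no class lighter.

\begin{lemma}[Rotation Lemma]\label{lem:rotate}
Let $1\leq|A|\leq k/3$, $X:=V\setminus V_A$ and $b:=k-|A|$. Suppose that
\[
w(X)\geq b\,W_a+12k\qquad\forall a\in A.
\]
Then for any choice of pins, $A$ has an improving replacement.
\end{lemma}

\begin{proof}
For $a\in A$ let $X_a:=X\setminus N(P_a)$. At most $k-1$ vertices are removed, so
\begin{equation}\label{eq:slack}
w(X_a)-b\,W_a\geq11k.
\end{equation}
For $v\in X_a$ let $n_a(v):=w(N(v)\cap V_a)$. If $n_a(v)<w(v)$ for some $a\in A$ and $v\in X_a$, then we replace $V_a$ by $(V_a\setminus N(v))\cup\{v\}$ and are done. So assume that
\begin{equation}\label{eq:noeasy}
n_a(v)\geq w(v)\qquad\forall a\in A,\ v\in X_a.
\end{equation}

\emph{Choosing a successor for each class.} Fix $a\in A$. For $u\in V_a$, let $d(u)$ be the number of its neighbors in $X_a$, and let $f(u)$ be the number of colors in $A$ for which it is free. The vertex $u$ has neighbors in $|A|-1-f(u)$ classes of $A$, and therefore $d(u)\leq b+f(u)$. It follows that
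\[
f(u)\,d(u)\geq b\,(d(u)-b).
\]
Indeed, this is trivial for $d(u)\leq b$, and otherwise we multiply $f(u)\geq d(u)-b$ by $d(u)\geq b$.

For $c\in A\setminus\{a\}$ and $v\in X_a$, let $m_{a,c}(v)$ be the weight of the neighbors of $v$ in $V_a$ that are free for $c$. Then
\[
\sum_{c\in A\setminus\{a\}}\ \sum_{v\in X_a}m_{a,c}(v)=\sum_{u\in V_a}w(u)f(u)d(u)\geq b\,Z_a,
\qquad\text{where } Z_a:=\sum_{v\in X_a}n_a(v)-b\,W_a.
\]
By~\eqref{eq:slack} and~\eqref{eq:noeasy} we have $Z_a>0$, so $A\setminus\{a\}$ is not empty. Since $b\geq2|A|$, there is a color $\sigma(a)\in A\setminus\{a\}$ such that $m_a:=m_{a,\sigma(a)}$ satisfies $\sum_{v\in X_a}m_a(v)\geq2Z_a$. Define
\[
e_a(v):=w(v)-n_a(v)+\frac{m_a(v)}{2}\qquad\text{for }v\in X_a.
\]
The choice of $\sigma(a)$, together with~\eqref{eq:slack}, gives the first of the following bounds. The second comes from~\eqref{eq:noeasy}, and the third from $m_a(v)\leq n_a(v)$:
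\begin{equation}\label{eq:e}
\sum_{v\in X_a}e_a(v)\geq11k,\qquad e_a(v)\leq\frac{m_a(v)}2,\qquad e_a(v)\leq1-\frac{m_a(v)}2.
\end{equation}

\emph{There are many useful vertices.} Let $T\subseteq V$ have weight at most $6$, and let $Y\subseteq X$ contain at most $2k$ vertices. Call $v\in X_a\setminus Y$ \emph{eligible} for $(a,T,Y)$ if
\[
e_a(v)>w(N(v)\cap T).
\]
By~\eqref{eq:e}, an eligible vertex has $m_a(v)<2$. Let $U(a,T,Y)$ be the set of vertices in $V_a$ that are free for $\sigma(a)$ and have an eligible neighbor. We claim that
\begin{equation}\label{eq:U}
w(U(a,T,Y))\geq6.
\end{equation}
To see this, note that the vertices of $Y$ contribute at most $2k$ to the sum in~\eqref{eq:e}, and that $\sum_v w(N(v)\cap T)\leq6k$. Hence
\[
\sum_{v\text{ eligible}}\frac{m_a(v)}2\ \geq\sum_{v\text{ eligible}}e_a(v)\ \geq\sum_{v\in X_a\setminus Y}\big(e_a(v)-w(N(v)\cap T)\big)\ \geq\ 3k.
\]
Every vertex of $U(a,T,Y)$ is counted in $m_a(v)$ for fewer than $k$ vertices $v$, which proves~\eqref{eq:U}. In particular, eligible vertices exist.

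\emph{Going around a cycle.} The map $\sigma:A\to A$ has no fixed point. So it has a cycle $c_1,\ldots,c_r$ with $r\geq2$, where $\sigma(c_i)=c_{i+1}$ for $i<r$ and $\sigma(c_r)=c_1$. We construct sets $T_i\subseteq V_{c_i}$ of weight at most $6$ whose vertices are free for $\sigma(c_i)$. Freeness always refers to the original coloring.

By~\eqref{eq:U} we can pick $T_1\subseteq U(c_1,\emptyset,\emptyset)$ with weight $M:=w(T_1)\in(4,5]$. For $i=2,\ldots,r$ we do the following, writing $a:=c_i$.
\begin{enumerate}[(1)]
\item Let $Y$ be the set of all $x_j$ and $y_j$ with $2\leq j<i$. Choose $x_i$ eligible for $(a,T_{i-1},Y)$ so that $m_a(x_i)$ is as large as possible.
\item Let $Y':=Y\cup\{x_i\}\cup(N(x_i)\cap X)$, so that $|Y'|\leq2|A|+k\leq2k$. Choose $y_i$ eligible for $(a,T_{i-1},Y')$ so that $m_a(y_i)$ is as large as possible.
\item Start $T_i$ with all neighbors of $x_i$ or $y_i$ in $V_a$ that are free for $\sigma(a)$. These weigh less than $4$. Then add vertices of $U(a,T_{i-1},Y')$ one by one until the weight exceeds $M$, which is possible by~\eqref{eq:U}.
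\end{enumerate}
Since $Y\subseteq Y'$, we have $m_a(y_i)\leq m_a(x_i)$. A vertex of $U(a,T_{i-1},Y')$ is counted in $m_a(v)$ for some $v$ that was a candidate in step~(2), so it weighs at most $m_a(y_i)$. Therefore
\begin{equation}\label{eq:T}
M<w(T_i)\leq M+\min\{1,m_a(y_i)\}\leq6.
\end{equation}

The classes outside of the cycle stay as they are. On the cycle we set
\begin{align*}
V'_{c_1}&:=(V_{c_1}\setminus T_1)\cup T_r,\\
V'_{c_i}&:=\Big(\big((V_{c_i}\setminus T_i)\cup T_{i-1}\big)\setminus N(\{x_i,y_i\})\Big)\cup\{x_i,y_i\}\qquad\text{for }i=2,\ldots,r.
\end{align*}
These sets are disjoint and use at most $2|A|$ vertices of $X$. They are independent, because each $T_i$ is an independent set without neighbors in the next class, and $x_i$ is not adjacent to $y_i$. Moreover, a vertex that leaves $V_{c_i}$ has a neighbor in $X_{c_i}$, so it is not pinned.

It remains to compare the weights. For $c_1$ we have $w(T_r)>M=w(T_1)$. Now let $a=c_i$ with $i\geq2$, and let $v\in\{x_i,y_i\}$. The neighbors of $v$ in $V_a\setminus T_i$ weigh at most $n_a(v)-m_a(v)$. So the weight of $v$, minus the weight that it displaces, is at least
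\[
w(v)-n_a(v)+m_a(v)-w(N(v)\cap T_{i-1})=\frac{m_a(v)}2+e_a(v)-w(N(v)\cap T_{i-1})>\frac{m_a(v)}2.
\]
Together with $w(T_{i-1})\geq M$ and~\eqref{eq:T}, this yields
\[
w(V'_a)-W_a>w(T_{i-1})-w(T_i)+\frac{m_a(x_i)+m_a(y_i)}2\geq-m_a(y_i)+m_a(y_i)=0.\qedhere
\]
\end{proof}

\section{The construction}

We now combine the operations, first for the lower bound and then for the upper bound.

\subsection{Raising the light classes}

For $L\in\mathbb R$ define the \emph{shortfall} of a coloring as
\[
\Psi_L(\chi):=\sum_{c\in[k]}(L+13-W_c)_+.
\]
We call $\chi$ \emph{$L$-good} if $W_c\geq L$ for all $c$ and $\Psi_L(\chi)\leq3k$. A class of weight less than $L+1$ contributes more than $12$ to the shortfall. Thus
\begin{equation}\label{eq:few}
\Psi_L(\chi)\leq4k\quad\Longrightarrow\quad|\{c\in[k]\mid W_c<L+1\}|\leq k/3.
\end{equation}

\begin{theorem}\label{thm:lower}
Every graph of maximum degree at most $k-1$ with weights in $(0,1]$ has an $L$-good coloring for every $L\leq\mu-185$.
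\end{theorem}

\begin{proof}
We use induction on $k$ and assume the statement for all smaller numbers of colors. For $L\leq-13$ every coloring is $L$-good. So it suffices to fix $L\leq\mu-185$, assume that an $(L-1)$-good coloring exists, and find an $L$-good one. The induction on $k$ enters through the following claim.

\begin{claim*}
Let $\chi$ be a coloring and let $[k]=A\,\dot\cup\,B$ with $A\neq\emptyset$ and $B$ closed. Suppose that $W_a\leq t$ for all $a\in A$, where $t\leq\mu-2$, and let
\[
L'\leq L+(\mu-t-2)\,\frac{|A|}{k}.
\]
Then every replacement for $A$ can be enlarged and completed to a coloring $\chi'$ with $W'_c\geq L'$ for all $c\in B$ and $\sum_{c\in B}(L'+13-W'_c)_+\leq3k$.
\end{claim*}

Let $b:=|B|$. Since $t<\mu$ and $A\neq\emptyset$, we have $1\leq b<k$. Let $X'$ consist of the vertices of $V_B$ that the replacement does not use. Then
\[
\frac{w(X')}{b}\geq\frac{k\mu-|A|\,t-2|A|}{b}=\mu+(\mu-t-2)\frac{|A|}{b}\geq L'+185.
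\]
By Observation~\ref{obs:closed} and induction, $G[X']$ has an $L'$-good coloring with the $b$ colors of $B$. We combine it with the replacement and color all remaining vertices greedily. This proves the claim.

We also note that if $W_a\leq t\leq L+12$ for all $a\in A$, then
\begin{equation}\label{eq:heavyrest}
w(V\setminus V_A)\geq k\mu-|A|\,t=(k-|A|)\,t+k(\mu-t)\geq(k-|A|)\,W_a+12k\qquad\forall a\in A.
\end{equation}
This is the weight condition in the Rotation Lemma, and it implies the one in the Insertion Lemma.

\medskip
\emph{Step 1: raising the floor.} Let $\mathcal F$ consist of the colorings with $\Psi_L\leq4k$ and $W_c\geq L-1$ for all $c$. It contains every $(L-1)$-good coloring, because $\Psi_L\leq\Psi_{L-1}+k$. After an $L$-shift, the giving class weighs at least $L$ and the receiving class less than $L+2$. The shortfall of the receiver drops by the full weight of the moved vertex, so $\Psi_L$ does not increase. Hence Lemma~\ref{lem:shift} applies with $\lambda=L$ and provides $\chi$, $A$, $B$ and pins.

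Suppose that $A\neq\emptyset$. All classes in $A$ weigh less than $t:=L+1$, so $|A|\leq k/3$ by~\eqref{eq:few}. By~\eqref{eq:heavyrest} and Lemma~\ref{lem:rotate}, there is an improving replacement. We complete it to a coloring $\chi'$ using the claim, where $\mu-t-2\geq182=13\cdot14$.
\begin{itemize}
\item If $|A|\geq k/14$, take $L':=L+13$. Then $B$ contributes nothing to $\Psi_L(\chi')$, and $A$ contributes no more than before.
\item If $|A|<k/14$, take $L':=L$. Then $B$ contributes at most $3k$, and $A$ contributes at most $14|A|\leq k$.
\end{itemize}
In both cases $\chi'\in\mathcal F$, the family $(V'_a)_{a\in A}$ is improving, and $W'_c\geq L$ for all $c\in B$. This contradicts Lemma~\ref{lem:shift}.c). So $A=\emptyset$, which means that all classes of $\chi$ weigh at least $L$.

\medskip
\emph{Step 2: reducing the shortfall.} Among the colorings with $W_c\geq L$ for all $c$, let $\mathcal F$ now consist of those that minimize $\Psi_L$. By Step~1 the minimum is at most $4k$. Suppose for a contradiction that it exceeds $3k$.

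After an $(L+11)$-shift, the giving class weighs at least $L+11$ and the receiving class less than $L+13$. So again $\Psi_L$ does not increase, and Lemma~\ref{lem:shift} with $\lambda=L+11$ provides $\chi$, $A$ and $B$. Each class in $B$ contributes at most $2$ to $\Psi_L(\chi)$, and each class in $A$ at most $13$. Hence $|A|>k/13$.

All classes in $A$ weigh less than $t:=L+12$, and $\mu-t-2\geq171>13^2$. So the claim applies with $L'=L+13$, and after the completion $B$ has no shortfall. To contradict the minimality of $\Psi_L(\chi)$, it therefore suffices to find a replacement for $A$ whose sets all weigh at least $L$ and have a smaller total shortfall than $(V_a)_{a\in A}$. There are three cases.
\begin{itemize}
\item If $|A|\leq k/3$, take the replacement from Lemma~\ref{lem:rotate} with empty pins. No class loses weight, and some class of weight less than $L+12$ gains.
\item If $|A|\geq k/2$, apply Lemma~\ref{lem:star}. This is possible because the classes in $A$ weigh less than $\mu$, so that $B\neq\emptyset$ and $w(V_B)/|B|>\mu$. Replace $V_a$ by the heavier set $(V_a\setminus\{u\})\cup J$ and keep the other classes. Note that $w(J)\leq2$.
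\item If $k/3<|A|<k/2$, then by~\eqref{eq:few} some $a\in A$ has $W_a\geq L+1$. Apply Lemma~\ref{lem:insert} to this color. The class $a$ loses $\delta<1$, so it stays above $L$. If $\delta<0$, then $a$ gains and no class loses. If $\delta\geq0$, then the other classes gain some amount $m>\delta$ in total. Each of them had a shortfall of more than $1$, so their total shortfall drops by at least $\min\{m,1\}>\delta$, while that of $a$ grows by $\delta$.
\end{itemize}
Thus the minimum is at most $3k$, and the colorings in $\mathcal F$ are $L$-good.
\end{proof}

\subsection{Proof of the main theorem}

Once the lower bound holds, fewer than half of the classes can be very heavy. Shifts and stars then suffice for the upper bound.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As before, we assume that the weights lie in $(0,1]$. By Theorem~\ref{thm:lower} there are colorings with $W_c\geq\mu-185$ for all $c$. Among these, let $\mathcal F$ consist of the ones that minimize
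\[
\Phi(\chi):=\sum_{c\in[k]}\big(W_c-(\mu+187)\big)_+.
\]
Let $\lambda:=\mu+189$. After a $\lambda$-shift, the giving class still weighs at least $\lambda$. So its term in $\Phi$ drops by the full weight of the moved vertex, and the new coloring is again in $\mathcal F$. Take $\chi$ and the closed set $B$ from Lemma~\ref{lem:shift}. If $B=\emptyset$, then all classes weigh less than $\mu+190$ and we are done.

Suppose that $B\neq\emptyset$, and let $A':=\{c\in[k]\mid W_c\leq\mu+185\}$. The class weights have mean $\mu$ and are all at least $\mu-185$, so $|A'|>k/2$. The classes in $B$ weigh at least $\mu+189$. Hence $B$ is disjoint from $A'$, and Lemma~\ref{lem:star} applies to $A'$ and $B$. Let $a$, $u$ and $J$ be as in that lemma.

Give the color $a$ to the vertices of $J$, and give $u$ any color that now appears on none of its neighbors. The class $a$ becomes heavier by at most $1$, so it still contributes nothing to $\Phi$. Removing $J$ takes a total weight of $w(J)\leq2$ from the classes in $B$. They stay at or above $\mu+187$, so this decreases $\Phi$ by exactly $w(J)$. Placing $u$ increases $\Phi$ by at most $w(u)<w(J)$. All classes still weigh at least $\mu-185$, and we have a contradiction to the minimality of $\Phi(\chi)$.
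\end{proof}

The corollary follows by truncating the weights.

\begin{proof}[Proof of Corollary~\ref{cor:mult}]
Let $C:=190$ and $M:=C+2C/\varepsilon$. Then $M+C=(1+\varepsilon)(M-C)\leq760/\varepsilon$. If at most $Mk$ vertices have positive weight, apply Theorem~\ref{thm:main} to the indicator function of these vertices. Each class receives at most $M+C$ of them, and we put them all into $R_c$.

Otherwise, consider $\frac{1}{k\tau}\sum_{v}\min\{w(v),\tau\}$ as a function of $\tau>0$. It is continuous, exceeds $M$ for small $\tau$, and tends to $0$ as $\tau\to\infty$. Choose $\tau$ so that it equals $M$, and apply Theorem~\ref{thm:main} to the weights $\min\{w(v),\tau\}$. The truncated weight of every class lies between $(M-C)\tau$ and $(M+C)\tau$. So the set $R_c:=\{v\in V_c\mid w(v)>\tau\}$ has at most $M+C$ elements, and
\[
w(V_c\setminus R_c)\leq(M+C)\tau=(1+\varepsilon)(M-C)\tau\leq(1+\varepsilon)\,w(V_{c'}).\qedhere
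\]
\end{proof}

\section{Remarks}\label{sec:remarks}

We have not tried to optimize the constant. One might hope that, as for unit weights and for matroids, any two classes can be made to differ by at most $\wmax$. This is false; see also the impossibility result in~\cite{BV26}. Take $K_{3,3}$ with $k=4$, weight $1$ on the left side and weight $\frac34$ on the right side. If the left side uses three colors, then the right side forms a single class of weight $\frac94$, next to classes of weight $1$. Otherwise some class weighs at least $2$, while one of the colors that are missing on the left has weight at most $\frac34$. In both cases two classes differ by at least $\frac54$. So the best constant for the difference between two classes lies between $\frac54$ and $375$.

Each of our four operations is easy to carry out. However, we have no polynomial bound on the number of signatures that the process passes through, and every exchange in Theorem~\ref{thm:lower} calls the induction anew. It would be interesting to find a coloring as in Theorem~\ref{thm:main} in polynomial time.

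Finally, we do not know whether Corollary~\ref{cor:mult} holds with $\varepsilon=0$ and sets $R_c$ of constant size. A stronger question is whether, for every ordering of the vertices, some coloring with $\Delta+1$ colors is equitable up to an additive constant on all initial segments at once.

\end{document}
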